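\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esvect,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Oriented Ramsey numbers of digraphs with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every acyclic digraph with $m$ edges and no isolated vertices has oriented Ramsey number at most $2^{C\sqrt m}$, where $C$ is an absolute constant. This is the analogue for tournaments of a conjecture of Erd\H{o}s which Sudakov proved for graphs. It removes a factor of $(\log\log m)^{3/2}$ from the exponent in a bound of Brada\v{c}, Morawski, Sudakov, and Wigderson, and it is tight up to the value of $C$.

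More generally, we prove a bound of $2^{O(k)}$ whenever the degrees, apart from the $k$ largest, are at most $k$ and decay at some polynomial rate.
\end{abstract}

\section{Introduction}

\subsection{Background}
For a graph $G$, let $r(G)$ denote its Ramsey number, the least $N$ for which a monochromatic copy of $G$ appears however the edges of $K_N$ are colored red and blue. A complete graph with $m$ edges has Ramsey number $2^{\Theta(\sqrt m)}$, and Erd\H{o}s and Graham \cite{EG} conjectured that no graph with the same number of edges and no isolated vertices has a larger one. Erd\H{o}s \cite{Erdos} later proposed the weaker statement that $r(G)\leq 2^{C\sqrt m}$ for all graphs $G$ with $m$ edges and no isolated vertices. Alon, Krivelevich, and Sudakov \cite{AKS} verified this for bipartite graphs and came within a factor of $\log m$ in the exponent in general, and Sudakov \cite{Sudakov} proved it in 2011. Very recently, Dragani\'c and Sudakov \cite{DS} extended the theorem to any fixed number of colors.

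This paper concerns the same problem for directed graphs. The \emph{oriented Ramsey number} $\vv r(D)$ of an acyclic digraph $D$ is the least $N$ for which $D$ is a subdigraph of every $N$-vertex tournament. The role of the complete graph is played by the transitive tournament $\vv{T_k}$. Classical results of Stearns \cite{Stearns} and of Erd\H{o}s and Moser \cite{EM} give $\vv r(\vv{T_k})=2^{\Theta(k)}$, which is again exponential in the square root of the number of edges. The directed form of Erd\H{o}s's conjecture is therefore the following.

\begin{question}\label{question:main}
Is there a constant $C$ such that $\vv r(D)\leq 2^{C\sqrt m}$ for every acyclic digraph $D$ with $m$ edges and no isolated vertices?
\end{question}

Theorems on sparse graphs do not always survive the passage to digraphs. Graphs of bounded degree have linear Ramsey numbers, whereas Fox, He, and Wigderson \cite{FHW} found, for every $c$, a family of bounded-degree acyclic digraphs whose oriented Ramsey numbers grow faster than the $c$th power of their order. There is also a specific obstacle to adapting the proofs in \cite{AKS,Sudakov,DS}. All of them place the vertices of large degree on a monochromatic clique, and look for the rest of the graph in the common neighborhood of that clique. In a digraph, a vertex of small degree may have both in-neighbors and out-neighbors of large degree. The remaining vertices must then be distributed among many different sets, and the edges between these sets may point the wrong way.

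The previous upper bounds come from ordered Ramsey numbers, since ordering the vertices of a tournament divides its edges into two classes, forward and backward. In this way, a theorem of Conlon, Fox, Lee, and Sudakov \cite{CFLS} gives $\vv r(D)\leq 2^{O(\sqrt m\log^2 m)}$. Question \ref{question:main} and its ordered counterpart were taken up by Brada\v{c}, Morawski, Sudakov, and Wigderson \cite{BMSW}, who obtained the best bound known so far.

\begin{theorem}[{\cite{BMSW}}]
Every acyclic digraph $D$ with $m$ edges and no isolated vertices satisfies
\[
\vv r(D)\leq 2^{O(\sqrt m(\log\log m)^{3/2})}.
\]
\end{theorem}

\subsection{Main results}
Our main result answers Question \ref{question:main}.

\begin{theorem}\label{theorem:edges}
There is an absolute constant $C$ such that every acyclic digraph $D$ with $m\geq1$ edges and no isolated vertices satisfies
\[
\vv r(D)\leq 2^{C\sqrt m}.
\]
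\end{theorem}

For a matching lower bound, take the largest transitive tournament with at most $m$ edges and add disjoint edges until there are exactly $m$. Thus the largest oriented Ramsey number among the digraphs in Theorem \ref{theorem:edges} is $2^{\Theta(\sqrt m)}$.

The number of edges enters the proof only through the fact that the $i$th largest degree is at most $2m/i$. It turns out that any polynomial rate of decay is enough.

\begin{theorem}\label{theorem:degrees}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following holds for all integers $k\geq1$. Let $D$ be an acyclic digraph with degrees $d_1\geq\dots\geq d_n\geq1$. If $d_i\leq k(k/i)^\varepsilon$ for all $i>k$, then
\[
\vv r(D)\leq 2^{C_\varepsilon k}.
\]
\end{theorem}

Nothing is assumed here about the $k$ largest degrees, and for small $\varepsilon$ the number of edges may be an arbitrarily large fixed power of $k$. The bound is tight up to the constant whenever $D$ contains $\vv{T_k}$.

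One step of our proof draws on the work of Morawski and Wigderson \cite{MW} on graded digraphs. They embed such a digraph one layer at a time into sets produced by dependent random choice, always placing the current layer so that many common out-neighbors remain for the next, and they arrange that the exponential cost of a layer is not compounded from one layer to another. We use a similar look-ahead when embedding intervals in a topological order of an arbitrary acyclic digraph. These intervals are not independent sets, and edges may join any two of them. We handle them by a density dichotomy and an induction on a robust form of the theorem.

Several other ingredients are borrowed. The dichotomy between a greedy embedding and a nearly homogeneous pair of sets goes back to Erd\H{o}s and Hajnal \cite{EH} and to Graham, R\"odl, and Ruci\'nski \cite{GRR}, and was used for tournaments in \cite{FHW}. Very unbalanced pairs of this kind, which can be iterated many times on their large side, appear in the work of Buci\'c, Nguyen, Scott, and Seymour \cite{BNSS} on the Erd\H{o}s--Hajnal conjecture. Lowering the threshold for large degree in stages, with summable costs, is the idea behind Sudakov's proof \cite{Sudakov}. Finally, our way of avoiding the exceptional tuples in dependent random choice is that of Conlon \cite{Conlon} and of Fox and Sudakov \cite{FS}. The new point is that the vertices of small degree are never confined to a common neighborhood of all the vertices of large degree. As we explain in Section \ref{section:outline}, this allows each stage to pay for the preceding stages only once.

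Section \ref{section:proof} contains the proofs, which are self-contained. In Section \ref{section:conclusion} we discuss two problems that remain open.

\paragraph{Notation:} The degree $d(v)$ of a vertex of a digraph is the sum of its in-degree and its out-degree. A \emph{topological order} of an acyclic digraph is an ordering of its vertices in which all edges point forward. If $x$ is a vertex and $Y$ is a set of vertices in a tournament, then $d^+(x,Y)$ and $d^-(x,Y)$ count the out-neighbors and the in-neighbors of $x$ in $Y$. We allow $x\in Y$, so $d^+(x,Y)+d^-(x,Y)\geq|Y|-1$. An \emph{embedding} is an injective map that sends edges to edges and preserves their directions. Logarithms are to base $2$, and parameters are real numbers unless they are stated to be integers.

\section{Proof of Theorem \ref{theorem:edges}}\label{section:proof}

We derive both theorems from a statement that behaves well when the digraph is cut into pieces. Given an integer $p\geq1$ and a real number $s\geq1$, define the \emph{weight} of a vertex $v$ by
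\[
w_s(v)=\min\left\{1,\frac{d(v)+1}{s}\right\}^p.
\]
Call a digraph $D$ \emph{$(p,s)$-light} if $\sum_{v\in V(D)}w_s(v)\leq s$. Induced subdigraphs of a $(p,s)$-light digraph are $(p,s)$-light. Since every weight is at least $s^{-p}$, a $(p,s)$-light digraph has at most $s^{p+1}$ vertices.

\begin{theorem}\label{theorem:light}
For every integer $p\geq1$ there is a constant $K_p$ such that, for all $s\geq 1$, every $(p,s)$-light acyclic digraph $D$ satisfies $\vv r(D)\leq 2^{K_ps}$.
\end{theorem}

We first check that this implies the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{theorem:edges} and \ref{theorem:degrees}]
Let $D$ be as in Theorem \ref{theorem:degrees}, and put $p=\lceil2/\varepsilon\rceil$ and $s=2k$. For $i>k$, the vertex of degree $d_i$ has weight at most $(2d_i/s)^p\leq(k/i)^2$. The total weight is therefore at most
\[
k+\sum_{i>k}\frac{k^2}{i^2}\leq2k=s,
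\]
and Theorem \ref{theorem:light} gives $\vv r(D)\leq2^{2K_pk}$.

If $D$ has $m$ edges, then $id_i\leq2m$ for every $i$. Hence Theorem \ref{theorem:edges} follows from Theorem \ref{theorem:degrees} with $\varepsilon=1$ and $k=\lceil\sqrt{2m}\rceil$.
\end{proof}

\subsection{Proof outline}\label{section:outline}
Let $U$ be the set of vertices of $D$ whose degree exceeds some threshold $\Delta$, much smaller than $s$. Suppose we already know how to embed $D[U]$ in any tournament on $RM'$ vertices, even if an adversary may forbid $M'$ vertices at every step. We would like to embed all of $D$ in the same robust sense, at a cost only slightly greater than $R$.

We try to do this inside a set $A$ by embedding $D[U]$ first and the other vertices greedily. Each vertex outside $U$ has a set of candidate images, initially all of $A$, and we forbid every move that would shrink one of these sets below a $\delta$-fraction of its size. A candidate set is affected at most $\Delta$ times, so it always has size at least $\delta^\Delta|A|$, however small the part of $A$ in which $D[U]$ is found. If the attempt fails, then too many moves were forbidden. This produces a set $X$ of about $M'$ vertices and a set $Y$ of at least $\delta^\Delta|A|$ vertices, with almost all edges between them pointing the same way.

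Now cut a topological order of $D$ into $t$ intervals of roughly equal weight. Each interval is much cheaper to embed than $D$, so it fits into the small set $X$. If the edges point from $X$ to $Y$, we embed the first interval in $X$, using dependent random choice to ensure that its image has many common out-neighbors in $Y$. If they point from $Y$ to $X$, we treat the last interval symmetrically. We then repeat the argument on this common neighborhood, with one interval fewer.

There may be $t$ repetitions, but the factor $R$ is not lost in any of them. It only measures how large $A$ must be, compared to $X$, for the dichotomy to apply. The loss that does accumulate is essentially $\delta^{\Delta}$ per repetition, which is negligible when $t\Delta\log(1/\delta)$ is much smaller than $s$. As a result, the exponent grows by a factor very close to $1$, and these factors have a bounded product as we lower the threshold $\Delta$ in stages.

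We formalize robust embeddings in Section \ref{section:robust}. The greedy embedding and the dependent random choice step are proved in Sections \ref{section:greedy} and \ref{section:drc}, and they are combined in Section \ref{section:intervals}. The induction is carried out in Section \ref{section:induction}.

\subsection{Robust embeddings}\label{section:robust}
The moves that we need to forbid depend on the choices made earlier, so it is convenient to describe an embedding as a game.

\begin{definition}
Let $D$ be a digraph, let $A$ be a set of vertices in a tournament, and let $M\geq1$. In the \emph{$(D,M)$-game on $A$}, two players, Builder and Blocker, construct a map $\phi$ one vertex at a time. In each round, Builder names a vertex $v$ of $D$ that is not yet embedded. Blocker then names a set $F$ of at most $M$ vertices of the tournament, which are forbidden for this round only. Builder must choose $\phi(v)\in A\setminus F$ so that $\phi$ is an embedding of the subdigraph of $D$ induced by the vertices named so far. Builder wins if he embeds all of $D$.

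For $R\geq1$, we call $D$ \emph{$R$-robust} if, for every $M\geq1$, Builder has a winning strategy in the $(D,M)$-game on every set of at least $RM$ vertices in any tournament.
\end{definition}

Taking $M=1$ shows that an $R$-robust digraph satisfies $\vv r(D)\leq\lceil R\rceil$. Our induction starts from the following version of Stearns's argument.

\begin{lemma}\label{lemma:base}
Every acyclic digraph on $n$ vertices is $8^n$-robust.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$, let $|A|=N\geq8^nM$, and let $Z$ be the set of $x\in A$ with $d^+(x,A)<N/8$. If $Z$ is non-empty, then one of its vertices has at least $(|Z|-1)/2$ out-neighbors in $Z$. Hence $|Z|<N/4+1$.

Builder names a vertex $v$ of in-degree zero. Whichever set $F$ Blocker names, we have $|Z\cup F|<N/4+1+M\leq N/2$, so Builder can choose $\phi(v)\in A\setminus(Z\cup F)$. This vertex has at least $8^{n-1}M$ out-neighbors in $A$, and by induction he wins the $(D-v,M)$-game on them.
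\end{proof}

\subsection{Adding vertices of small degree}\label{section:greedy}
Say that a vertex $x$ of a tournament is \emph{$\delta$-lopsided} to a set $Y$ if
\[
\min\{d^+(x,Y),d^-(x,Y)\}<\delta|Y|.
\]
The next lemma shows that if few vertices are lopsided to any large set, then a robust embedding can be extended to further vertices of small degree. It is important that the lower bound on $|Y|/|A|$ does not involve $R$.

\begin{lemma}\label{lemma:greedy}
Let $n\geq 1$, $\Delta\geq0$, $0<\delta<1$, and $M'\geq M\geq1$. Let $D$ be a digraph on at most $n$ vertices, and let $U\subseteq V(D)$ be such that $D[U]$ is $R$-robust and every vertex outside $U$ has degree at most $\Delta$. Let $A$ be a set of vertices in a tournament such that
\begin{itemize}
\item $|A|\geq4nRM'\delta^{-\Delta}$, and
\item for every $Y\subseteq A$ with $|Y|\geq\delta^\Delta|A|$, at most $M'$ vertices of $A$ are $\delta$-lopsided to $Y$.
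\end{itemize}
Then Builder wins the $(D,M)$-game on $A$.
\end{lemma}
\begin{proof}
For an unembedded vertex $v\notin U$, let $C(v)$ be the set of vertices of $A$ that receive an edge from the image of every embedded in-neighbor of $v$, and send an edge to the image of every embedded out-neighbor of $v$. Builder will maintain the inequality
\begin{equation}\label{eq:candidates}
|C(v)|\geq\delta^{j(v)}|A|
\end{equation}
for all such $v$, where $j(v)\leq\Delta$ is the number of embedded neighbors of $v$. Initially $C(v)=A$, so \eqref{eq:candidates} holds.

At the start of a round, let $L$ be the set of vertices of $A$ that are $\delta$-lopsided to at least one of the sets $C(v)$. By \eqref{eq:candidates} and the second hypothesis, $|L|\leq nM'$. If the image chosen in this round lies outside $L$, then each set $C(v)$ that changes retains at least a $\delta$-fraction of its elements, while $j(v)$ increases by one. Thus \eqref{eq:candidates} is preserved. If $F$ is the set named by Blocker, then $|F\cup L|\leq2nM'$.

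Builder first embeds $U$. Since $|A|\geq R\cdot2nM'$, he has a winning strategy for the $(D[U],2nM')$-game on $A$. He follows it, treating $F\cup L$ as his opponent's move in each round. He then names the other vertices in any order. When he names $v$, we have
\[
|C(v)|\geq\delta^\Delta|A|\geq4nM'>|F\cup L|+n,
\]
so he can map $v$ to an unused vertex of $C(v)\setminus(F\cup L)$. In this way he embeds all of $D$.
\end{proof}

\subsection{Dependent random choice}\label{section:drc}
When the second hypothesis of Lemma \ref{lemma:greedy} fails, we obtain sets $X$ and $Y$ with most edges between them pointing in one direction. We now show how to embed a robust digraph in $X$ so that its whole image has a large common neighborhood in $Y$. Here too, the proportion of $Y$ that survives does not depend on $R$.

\begin{lemma}\label{lemma:drc}
Let $D$ be an $R$-robust digraph on $k\geq1$ vertices, let $M\geq1$, and let $\frac12\leq\lambda<1$. Let $X$ and $Y$ be non-empty sets of vertices in a tournament, not necessarily disjoint, such that $|X|\geq64R^2M$ and $d^+(x,Y)\geq\lambda|Y|$ for all $x\in X$. Then Builder can win the $(D,M)$-game on $X$ in such a way that the image of $D$ has at least $\lambda^{2k}|Y|$ common out-neighbors in $Y$.

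The same holds with $d^-$ in place of $d^+$ and in-neighbors in place of out-neighbors.
\end{lemma}
\begin{proof}
We prove the first statement, as the proof of the second is identical. Let $\ell$ be the least positive integer for which $\theta\coloneqq\lambda^\ell\leq1/(4R)$. Since $\lambda\geq\frac12$, we have $\theta>1/(8R)$. Call a tuple in $X^k$ \emph{bad} if its entries have fewer than $\lambda^{2k}|Y|$ common out-neighbors in $Y$.

Choose $y_1,\dots,y_\ell\in Y$ independently and uniformly at random. Let $X'$ be the set of vertices of $X$ that send an edge to each of them, and let $B$ be the number of bad tuples in $(X')^k$. Each $x\in X$ belongs to $X'$ with probability at least $\theta$, so $\mathbb E[|X'|^k]\geq(\theta|X|)^k$ by convexity. A fixed bad tuple lies in $(X')^k$ with probability at most $\lambda^{2k\ell}=\theta^{2k}$. Therefore
\[
\mathbb E\left[|X'|^k-\frac{B}{(2\theta)^k}\right]\geq(\theta|X|)^k-\left(\frac{\theta|X|}2\right)^k\geq\left(\frac{\theta|X|}2\right)^k.
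\]
Fix an outcome for which the random variable on the left is at least its expectation. Then $|X'|\geq\theta|X|/2$ and $B<(2\theta|X'|)^k$. Setting $M_0=2\theta|X'|$, we obtain
\[
B<M_0^k,\qquad M_0\geq\theta^2|X|\geq M,\qquad\text{and}\qquad|X'|=\frac{M_0}{2\theta}\geq R\cdot2M_0.
\]

For $0\leq i\leq k$, call a sequence $(x_1,\dots,x_i)$ of vertices of $X'$ \emph{safe} if it is an initial segment of fewer than $M_0^{k-i}$ bad tuples in $(X')^k$. The empty sequence is safe, and a safe sequence of length $k$ is not bad. If a sequence of length $i<k$ is safe, then fewer than $M_0$ vertices of $X'$ extend it to an unsafe one, because each such vertex accounts for at least $M_0^{k-i-1}$ of its bad completions.

Since $|X'|\geq R\cdot 2M_0$, Builder has a winning strategy for the $(D,2M_0)$-game on $X'$. He follows it, recording the images in the order in which they are chosen. In each round he adds to Blocker's set all vertices that would make this record unsafe, which gives a forbidden set of size at most $M+M_0\leq2M_0$. At the end the record is safe and has length $k$, so it is not bad.
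\end{proof}

\subsection{Embedding one interval at a time}\label{section:intervals}
We now combine the last two lemmas. In the bound below, the number $t$ of intervals appears only in the exponent of $\delta$.

\begin{lemma}\label{lemma:intervals}
Let $\Delta\geq0$ and $0<\delta\leq\frac14$. Let $D$ be an acyclic digraph on $n$ vertices, let $I_1,\dots,I_t$ be a partition of a topological order of $D$ into consecutive non-empty intervals, and let $U\subseteq V(D)$. Suppose that
\begin{itemize}
\item every induced subdigraph of $D[U]$ is $R$-robust,
\item every vertex outside $U$ has degree at most $\Delta$, and
\item each $D[I_j]$ is $R_0$-robust.
\end{itemize}
Then $D$ is $R^*$-robust, where
\[
R^*=512\,n\,R\,R_0^2\;\delta^{-t\Delta-1}\,2^{8\delta n}.
\]
\end{lemma}
\begin{proof}
Let $M\geq1$, let $A_0$ be a set of at least $R^*M$ vertices in a tournament, and put $M'=128R_0^2M$. Builder plays the $(D,M)$-game on $A_0$ in phases. In each phase he either embeds one interval or finishes the game. After $i$ phases of the first kind, the unembedded vertices will form $t-i$ consecutive intervals, inducing a digraph $D_i$ on $n_i$ vertices. As long as $i<t$, he will also have a set $A_i\subseteq A_0$ with the following properties.
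\begin{enumerate}
\item The image of each embedded vertex that precedes $D_i$ in the order sends an edge to every vertex of $A_i$. The image of each embedded vertex that follows $D_i$ receives an edge from every vertex of $A_i$.
\item $|A_i|\geq4nRM'\,\delta^{-(t-i)\Delta-1}\,2^{8\delta n_i}$.
\end{enumerate}
Both properties hold for $i=0$. By the first, $A_i$ contains no image chosen so far, and any embedding of an induced subdigraph of $D_i$ into $A_i$ is compatible with the earlier choices.

Suppose that $i<t$ phases have been completed. If $A_i$ satisfies the second hypothesis of Lemma \ref{lemma:greedy}, then that lemma applies to $D_i$ and $U\cap V(D_i)$, and Builder finishes the game on $A_i$.

Otherwise, there is a set $Y\subseteq A_i$ with $|Y|\geq\delta^\Delta|A_i|\geq1/\delta$ to which more than $M'$ vertices of $A_i$ are $\delta$-lopsided. Hence there is a set $X\subseteq A_i$ with $|X|\geq M'/2=64R_0^2M$ such that either $d^-(x,Y)<\delta|Y|$ for all $x\in X$, or $d^+(x,Y)<\delta|Y|$ for all $x\in X$.

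In the first case, every $x\in X$ satisfies
\[
d^+(x,Y)\geq|Y|-1-\delta|Y|\geq(1-2\delta)|Y|.
\]
Builder embeds the first unembedded interval in $X$ by Lemma \ref{lemma:drc} with $\lambda=1-2\delta$, and lets $A_{i+1}$ be the set of common out-neighbors of its image in $Y$. In the second case he embeds the last unembedded interval in $X$ by the second statement of Lemma \ref{lemma:drc}, and lets $A_{i+1}$ be the set of common in-neighbors of its image in $Y$.

In both cases the first property is preserved. If the interval has $k$ vertices, then the inequality $1-z\geq4^{-z}$ for $0\leq z\leq\frac12$ gives
\[
|A_{i+1}|\geq(1-2\delta)^{2k}|Y|\geq2^{-8\delta k}\,\delta^\Delta|A_i|.
\]
Since $n_{i+1}=n_i-k$, the second property is preserved as well. After at most $t$ phases, all of $D$ is embedded.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:light}}\label{section:induction}
It remains to iterate Lemma \ref{lemma:intervals}. The induction is on the ratio between the number of vertices and $s$. The inductive hypothesis is used twice in each step, for the vertices of large degree with the same value of $s$, and for the intervals with a much smaller one.

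\begin{proof}[Proof of Theorem \ref{theorem:light}]
Fix $p$, and put $a=p+3$ and $b=ap$. Let $q_0\geq2^a$ be a power of two so large that
\begin{equation}\label{eq:large}
10\log\bigl(8x(2x)^b\bigr)\leq x\qquad\text{and}\qquad9+(p+1)\log x\leq\sqrt x\qquad\text{for all }x\geq q_0.
\end{equation}
For powers of two $q\geq q_0$, define $c(q)$ by
\[
c(q_0)=3q_0^b\qquad\text{and}\qquad c(2q)=\left(1+\frac3q\right)c(q).
\]
Then $3\leq c(q)\leq e^{6/q_0}c(q_0)\leq6q_0^b$ for all such $q$. We prove the following statement by induction on $q$.
\begin{quote}
$(\ast)_q$\quad For every $s\geq1$, every $(p,s)$-light acyclic digraph with at most $q^bs$ vertices is $2^{c(q)s}$-robust.
\end{quote}
Any given digraph meets the condition on the number of vertices once $q$ is large enough, so this proves the theorem with $K_p=6q_0^b+1$.

The statement $(\ast)_{q_0}$ follows from Lemma \ref{lemma:base}. Assume $(\ast)_q$, and let $D$ be a $(p,s)$-light acyclic digraph on $n\leq(2q)^bs$ vertices. We may assume that $n>q^bs$, as otherwise $(\ast)_q$ applies directly. Since $n\leq s^{p+1}$, it follows that
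\begin{equation}\label{eq:s}
s>q^a=q^{p+3}.
\end{equation}

We first choose the set $U$. Let $\Delta=s/q^a$, and let $U$ consist of the vertices of degree greater than $\Delta$. Each of them has weight at least $q^{-ap}=q^{-b}$, so $|U|\leq q^bs$. By $(\ast)_q$, every induced subdigraph of $D[U]$ is $R$-robust, where $R=2^{c(q)s}$.

Next we choose the intervals. Give each vertex $v$ the mass $\mu(v)=w_s(v)+s/n$. Every mass is at most $2$, and the total mass is at most $2s$. Put $\tau=s/q^{p+1}$, so that $\tau\geq4$ by \eqref{eq:s}. Fix a topological order of $D$ and cut it into intervals $I_1,\dots,I_t$ from left to right, each time taking the longest possible interval of mass at most $\tau$. Every interval except possibly the last has mass greater than $\tau-2\geq\tau/2$, so
\[
t\leq\frac{4s}{\tau}+1\leq5q^{p+1}.
\]
Replacing $s$ by $s/q\geq1$ multiplies each weight by at most $q^p$, and passing to an induced subdigraph does not increase weights. Since $q^p\tau=s/q$, each $D[I_j]$ is $(p,s/q)$-light. Moreover, as every mass is at least $s/n$,
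\[
|I_j|\leq\frac{\tau n}{s}\leq\frac{(2q)^bs}{q^{p+1}}=\left(\frac{2^a}{q}\right)^p q^b\cdot\frac sq\leq q^b\cdot\frac sq.
\]
By $(\ast)_q$ with $s/q$ in place of $s$, each $D[I_j]$ is $R_0$-robust, where $R_0=2^{c(q)s/q}$.

Finally, let $\delta=1/(8q(2q)^b)$. By Lemma \ref{lemma:intervals}, the digraph $D$ is $R^*$-robust with
\[
\log R^*=c(q)s+\frac{2c(q)s}{q}+\log(512n)+(t\Delta+1)\log\frac1\delta+8\delta n.
\]
Each of the last three terms is at most $s/q$. For the first, \eqref{eq:large} and \eqref{eq:s} give
\[
\log(512n)\leq9+(p+1)\log s\leq\sqrt s\leq\frac sq.
\]
For the second, we have $t\Delta\leq5s/q^2$ and $s>q^2$, so \eqref{eq:large} gives
\[
(t\Delta+1)\log\frac1\delta\leq\frac{10s}{q^2}\log\bigl(8q(2q)^b\bigr)\leq\frac sq.
\]
For the third, $8\delta n\leq s/q$ because $n\leq(2q)^bs$. Since $c(q)\geq3$, we conclude that
\[
\log R^*\leq\left(1+\frac2q\right)c(q)s+\frac{3s}q\leq\left(1+\frac3q\right)c(q)s=c(2q)s.
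\]
This proves $(\ast)_{2q}$ and completes the induction.
\end{proof}

\section{Concluding remarks}\label{section:conclusion}
The ordered Ramsey number $r_<(G)$ of a graph $G$ with ordered vertices is the least $N$ such that every red-blue coloring of the complete graph on $\{1,\dots,N\}$ contains a monochromatic copy of $G$ with its vertices in the given order. The bound of \cite{BMSW} holds in this more general setting, but our proof does not. In Lemma \ref{lemma:greedy}, a vertex of small degree is constrained only by its neighbors, which is why its candidate set stays large. In an ordered embedding it must also lie between the images of two vertices of $U$, and these may be very close together. The following therefore remains open.

\begin{question}[see \cite{BMSW}]
Is there a constant $C$ such that $r_<(G)\leq2^{C\sqrt m}$ for every ordered graph $G$ with $m$ edges and no isolated vertices?
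\end{question}

We have not tried to optimize the constant in Theorem \ref{theorem:edges}, and the value given by our proof is very large. The conjecture of Erd\H{o}s and Graham suggests what the truth might be.

\begin{question}
Does every acyclic digraph $D$ with $\binom k2$ edges and no isolated vertices satisfy $\vv r(D)\leq2^{o(k)}\,\vv r(\vv{T_k})$?
\end{question}

\end{document}
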